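\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}_*}
\newcommand{\Ssc}{\mathcal{S}_*^{\mathrm{sc}}}
\newcommand{\Sfin}{\mathcal{S}_*^{\mathrm{sc,fin}}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\begin{document}

\title{The homotopy theory of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
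\subjclass[2020]{55P15, 55R35, 20M50, 18N55}
\keywords{Finite monoid, classifying space, Grothendieck construction, localization}

\begin{abstract}
By a recent theorem of Ben-Bassat, every simply connected finite
complex is homotopy equivalent to the classifying space of a finite
monoid. We prove that homomorphisms of finite monoids also account
for all maps between these complexes and for all higher homotopies.
Precisely, the category of finite monoids whose classifying space is
simply connected and homotopy finite, localized at the weak
equivalences, is equivalent to the $\infty$-category of pointed
simply connected finite complexes. Aperiodic monoids suffice, and
locally finite aperiodic monoids model all pointed simply connected
spaces. The proof uses the Grothendieck construction and Quillen's
Theorems A and B to attach cells to finite monoids functorially.
\end{abstract}

\maketitle

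\section{Introduction}

A monoid $M$ is a category with one object. Its nerve has $M^p$ as
set of $p$-simplices, and the geometric realization of this nerve is
a pointed connected space $|M|$, the classifying space of $M$. A
homomorphism is called a weak equivalence if it induces a homotopy
equivalence of classifying spaces. McDuff~\cite{McDuff} showed that
all connected homotopy types arise from monoids. Her theorem was
developed by Fiedorowicz~\cite{Fied84} and Hurwitz~\cite{Hurwitz},
and Chuang, Holstein and Lazarev~\cite{CHL} proved that monoids,
localized at the weak equivalences, give the whole $\infty$-category
of pointed connected spaces.

For finite monoids, progress is more recent. Fiedorowicz conjectured
in \cite[p.~323]{Fied84} that they realize all simply connected
finite complexes, and in \cite{Fied02} he described a monoid of order
five with the homotopy type of $S^2$. Steinberg~\cite{Steinberg}
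determined the classifying spaces of completely simple semigroups,
Sweeney~\cite{Sweeney} realized suspensions, and Martinian and
Steinberg~\cite{MS} realized finite wedges of simply connected Moore
spaces. The conjecture was then proved by Ben-Bassat~\cite{BB}. Given
a finite monoid $M$ and a map from a finite connected complex to
$|M|$, he constructs a finite monoid with the homotopy type of the
mapping cone.

These results realize homotopy types one at a time. The problem we
solve here is whether finite monoids have the same \emph{homotopy
theory} as finite complexes. For instance, if two finite monoids
realize the same simply connected finite complex, are they joined by
a zigzag of weak equivalences of finite monoids? Is every map between
two such classifying spaces induced by a zigzag of finite monoids,
and is that zigzag essentially unique? To our knowledge, the problem
was open even for homotopy categories. Free monoids and free
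products, the usual tools for arbitrary monoids, are not available,
since they are infinite.

The answer is affirmative. Let $\M$ be the category of finite monoids
whose classifying space is homotopy equivalent to a simply connected
finite complex, and let $W$ be the class of weak equivalences. Our
main result, Theorem~\ref{main}, says that the classifying space
functor induces an equivalence of $\infty$-categories
\begin{equation}\label{intro}
\M[W^{-1}]\;\simeq\;\Sfin,
\end{equation}
where the right side is the $\infty$-category of pointed simply
connected finite complexes. The same is true for the aperiodic
monoids in $\M$, that is, for the finite monoids with only trivial
subgroups whose integral homology vanishes in high degrees. Likewise,
the localization of the category of all locally finite aperiodic
monoids is the $\infty$-category of all pointed simply connected
spaces. The essential surjectivity of \eqref{intro} is Ben-Bassat's
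theorem, although our proof does not rely on it. What is new is that
\eqref{intro} is fully faithful. This fails without a finiteness
condition on the classifying space, already for a monoid of order
six.

The method is the one that Cegarra and Heredia develop for
2-diagrams in \cite{CH}: a diagram is assembled into a single
category by the Grothendieck construction, and homotopy pullbacks are
detected on its transition functors. We only need it for diagrams of
ordinary categories, where it goes back to Quillen~\cite{Quillen} and
Thomason~\cite{Thomason}. Applied to a diagram of cospans, it
represents the loop space of $|M|$, for $M$ finite, by cospans of
finite $M$-sets which remain contractible after any extension of
scalars. A sphere in $|M|$ is thereby encoded by finite data that can
be pushed forward along every homomorphism $M\to N$. This lets us
attach a cell to all the monoids of a diagram simultaneously, and
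keep them finite.

There are seven further sections. Section 2 fixes notation and
collects the facts on classifying spaces that we use. In Section 3 we
turn certain finite categories into finite semigroups without
changing their homotopy type. Section 4 contains the description of
the loop space, and Section 5 the functorial attachment of cells. In
Section 6 we construct a finite substitute for the free product.
Section 7 shows that homotopy coherent diagrams over finite posets,
and the maps between them, can be made strict. The equivalence
\eqref{intro} is deduced in Section 8.

\section{Classifying spaces of categories and semigroups}

We write $|C|$ for the geometric realization of the nerve of a small
category $C$. A functor is a \emph{weak equivalence} if it induces a
homotopy equivalence on these spaces. Natural transformations induce
homotopies, so a functor with an adjoint is a weak equivalence. The
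\emph{join} $A\star C$ is obtained from $A\sqcup C$ by adding exactly
one arrow from each object of $A$ to each object of $C$. Its
classifying space is the topological join of $|A|$ and $|C|$.

The \emph{Grothendieck construction} $\int_C\D$ on a functor
$\D:C^{\op}\to\Cat$ has as objects the pairs $(c,x)$ with $x$ an
object of $\D_c$. A morphism $(c,x)\to(c',x')$ consists of morphisms
$f:c\to c'$ and $x\to f^*x'$. For a covariant $\D$, it consists of
$f:c\to c'$ and $f_*x\to x'$.

\begin{fact}[{\cite[Theorem 1.2]{Thomason}, \cite[Theorem 5.1]{CH}}]\label{hct}
For a functor $\D:C\to\Cat$, the space $|\int_C\D|$ is naturally
homotopy equivalent to the homotopy colimit of the spaces $|\D_c|$.
\end{fact}

\begin{fact}[{\cite[Theorem A]{Quillen}, \cite[Corollary 6.4]{CH}}]\label{thA}
A functor $f:C\to D$ is a weak equivalence if $|f\!\downarrow\! d|$
is contractible for every object $d$ of $D$.
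\end{fact}

\begin{fact}[{\cite[\S1]{Quillen}, \cite[Corollary 7.3]{CH}}]\label{thB}
If $\D:C^{\op}\to\Cat$ carries all morphisms to weak equivalences,
then for every object $c$ the following square is a homotopy
pullback:
$$
\xymatrix@R=16pt{|\D_c|\ar[r]\ar[d]&|\int_C\D|\ar[d]\\
\mathrm{pt}\ar[r]^{c}&|C|.}
$$
\end{fact}

We also need simplicial approximation. Recall that the poset $P$ of
nonempty faces of a triangulation of a polyhedron $L$ satisfies
$|P|\cong L$.

\begin{fact}[\cite{Kan}]\label{approx}
Every map from a compact polyhedron $L$ to $|C|$ is homotopic to
$|u|$ for some functor $u:P\to C$, where $P$ is the face poset of a
triangulation of $L$.
\end{fact}

For a presheaf of sets $X$ on $C$, the category $\int_CX$ is its
category of elements. We call $X$ \emph{contractible} if $|\int_CX|$
is contractible. Presheaves on a monoid $M$ are right $M$-sets, and
all $M$-sets below are right $M$-sets.

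\begin{lemma}\label{contr}
$(i)$ A retract of a representable presheaf is contractible.

$(ii)$ A pushout of a contractible presheaf along a coproduct of
monomorphisms between contractible presheaves is contractible.

$(iii)$ A functor $f:C\to D$ is a weak equivalence if all the
presheaves $D(f-,d)$ on $C$ are contractible.

$(iv)$ A homomorphism of monoids $M\to N$ is a weak equivalence if
it maps $\varepsilon M$ bijectively onto $N$ for some idempotent
$\varepsilon\in M$.
\end{lemma}

\begin{proof}
The category of elements of a representable presheaf has a terminal
object, and a retract of a contractible space is contractible. This
gives $(i)$. The set of $n$-simplices of the nerve of $\int_CX$ is
$\coprod_{c_0\to\cdots\to c_n}X(c_n)$. As a functor of $X$, this
nerve therefore preserves colimits and monomorphisms. So $(ii)$
follows from the stability of trivial cofibrations of simplicial sets
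under coproducts and pushouts. Part $(iii)$ restates Fact~\ref{thA}.
In $(iv)$, the $M$-set $N$ is isomorphic to the retract
$\varepsilon M$ of $M$, so $(i)$ and $(iii)$ apply.
\end{proof}

Our constructions produce homomorphisms that do not preserve units,
so it is convenient to work with semigroups. For a semigroup $S$, let
$S^+$ be $S$ with a new unit adjoined, whether or not $S$ has one.
The classifying space of $S$ is the pointed space
$$
BS=|S^+|,
$$
and weak equivalences of semigroups are defined by means of $B$. For
a monoid $M$ and a semigroup $S$, the natural homomorphisms
\begin{equation}\label{unit}
M^+\longrightarrow M,\qquad S\longrightarrow S^+
\end{equation}
are weak equivalences of monoids and of semigroups, respectively. For
the first, this is Lemma~\ref{contr}$(iv)$, with $\varepsilon$ the
unit of $M$. The second induces a section of $(S^+)^+\to S^+$.

A semigroup is \emph{locally finite} if its finitely generated
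subsemigroups are finite; equivalently, if it is a filtered colimit
of finite semigroups. It is \emph{aperiodic} if each element $s$
satisfies $s^n=s^{n+1}$ for some $n\geq1$. A category is called
aperiodic if its endomorphism monoids are. Since $\pi_1(BS)$ is the
universal group of $S$, the classifying space of an aperiodic
semigroup is simply connected.

Finally, a space is \emph{homotopy finite} if it is homotopy
equivalent to a finite CW complex. We denote by $\Sp$ the
$\infty$-category of pointed spaces, by $\Ssc$ its full subcategory
of simply connected spaces, and by $\Sfin$ that of the simply
connected homotopy finite ones.

\section{The semigroup construction on categories}

We pass from a category to a semigroup in two steps. The first adds
arrows leading back to a distinguished object, and the second merges
all the objects into one. Adjoining objects with prescribed incoming
and outgoing arrows is familiar from the theory of Reedy categories
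(see Shulman~\cite{Shulman}), and the multiplication in the second
step is modelled on that of a Rees matrix semigroup.

Let $M$ be a monoid, $Q$ a category, and $F$ a functor from $Q$ to
$M$-sets. The \emph{collage} of $F$ is the category $K$ which
contains $Q$ as a full subcategory and has one more object $o$, with
$$
K(o,o)=M,\qquad K(o,q)=Fq,\qquad K(q,o)=\emptyset\qquad(q\in Q).
$$
Suppose that we are also given a set $I$ of objects of $Q$ and
$M$-maps $\theta_i:Fi\to M$, for $i\in I$. The \emph{closure}
$\overline K$ is obtained by adjoining arrows $r_i:i\to o$ subject to
$r_ix=\theta_i(x)$ for $x\in Fi$. Explicitly, $\overline K$ has the
objects of $K$, and its morphisms are those of $K$ together with the
formal symbols
$$
x\,r_i\,f:q\longrightarrow y\qquad
\big(i\in I,\ f\in Q(q,i),\ x\in K(o,y)\big).
$$
Each morphism $u:y\to y'$ determines an $M$-map
$u_*:K(o,y)\to K(o,y')$. This is composition with $u$ if $u$ lies in
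$K$, and $(x\,r_i\,f)_*x'=x\,\theta_i(fx')$ otherwise. The
composition of $K$ is extended by
$$
u\circ x=u_*x,\qquad u\circ(x\,r_i\,f)=(u_*x)\,r_i\,f,\qquad
(x\,r_i\,f)\circ g=x\,r_i\,(fg),
$$
where $x$ has source $o$ and $g$ lies in $Q$. Since the $u_*$ are
$M$-maps, $(u\circ v)_*=u_*v_*$. This proves
$(u\circ v)\circ w=u\circ(v\circ w)$ when $w$ is not in $Q$, and the
case where $w$ is in $Q$ is immediate from the formulas.

\begin{proposition}\label{closure}
If $Fi$ is contractible for every $i\in I$, then the inclusion
$K\to\overline K$ is a weak equivalence. If $K$ is finite, or
aperiodic, then so is $\overline K$.
\end{proposition}

\begin{proof}
Let $\partial_i\subseteq K(-,i)$ be the subpresheaf with value $Fi$
at $o$ and with empty values on $Q$. It is contractible, because
$\int_K\partial_i=\int_MFi$. For each object $y$, the description of
the morphisms of $\overline K$ gives a pushout of presheaves on $K$
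$$
\xymatrix@R=16pt{\coprod_{(i,x)}\partial_i\ar[r]\ar[d]&K(-,y)\ar[d]\\
\coprod_{(i,x)}K(-,i)\ar[r]&\overline K(-,y),}
$$
where $(i,x)$ runs over $I\times K(o,y)$ and the horizontal maps are
composition with $x\,r_i\,1_i$. The first assertion now follows from
Lemma~\ref{contr}. Finiteness is clear. Aperiodicity follows from the
identity $(x\,r_i\,f)^{n+1}=(x\,\theta_i(fx)^n)\,r_i\,f$, valid for
every endomorphism $x\,r_i\,f$.
\end{proof}

\begin{definition}
Let $D$ be a category with finitely many objects. A \emph{base} for
$D$ consists of an object $o$, an idempotent $e:o\to o$ and, for each
object $y$, morphisms $a_y:o\to y$ and $b_y:y\to o$ such that
$$
a_ye=a_y,\qquad eb_y=b_y,\qquad b_ya_y=e.
$$
\end{definition}

Given a base, composition with $a_y$ is a split monomorphism of
presheaves $eD(-,o)\to D(-,y)$. Let $Z$ be the presheaf obtained by
gluing all the $D(-,y)$ along this common subpresheaf, and let
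$\iota_y:D(-,y)\to Z$ be the canonical maps. By Lemma~\ref{contr},
$Z$ is contractible. There are retractions $\rho_y:Z\to D(-,y)$
defined by
$$
\rho_y\iota_y(u)=u,\qquad \rho_y\iota_{y'}(u)=a_yb_{y'}u\quad(y'\neq y).
$$
These formulas agree on the common subpresheaf, since
$a_yb_{y'}a_{y'}=a_y$. We define the semigroup
$$
\R(D)=\{(\zeta,y)\mid y\in\mathrm{Ob}\,D,\ \zeta\in Z(y)\},\qquad
(\zeta,y)(\zeta',y')=(\zeta\cdot\rho_y(\zeta'),\,y'),
$$
where the dot is the action of the morphism $\rho_y(\zeta'):y'\to y$
on $Z$. The product is associative because the $\rho_y$ are maps of
presheaves. For each object $y$ we have an injective homomorphism of
semigroups
$$
j_y:D(y,y)\longrightarrow\R(D),\qquad u\longmapsto(\iota_yu,y).
$$

To compare $D$ with $\R(D)$, put $e_y=j_y(1_y)$. Let $\widehat D$ be
the category whose objects are the idempotents $1$ and $e_y$ of
$\R(D)^+$, and whose morphisms $\varepsilon\to\varepsilon'$ are the
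elements of $\varepsilon'\R(D)^+\varepsilon$, composed by
multiplication. The endomorphism monoid of the object $1$ is
$\R(D)^+$. The formula for the product shows that
\begin{equation}\label{homs}
\widehat D(e_y,1)=Z(y)\times\{y\},\qquad
\widehat D(e_y,e_{y'})=\iota_{y'}D(y,y')\times\{y\}.
\end{equation}
Thus $(u:y\to y')\mapsto(\iota_{y'}u,y)$ identifies $D$ with the full
subcategory of $\widehat D$ on the objects $e_y$.

\begin{proposition}\label{merge}
Let $D$ be a category with a base.

$(i)$ Both inclusions $D\to\widehat D\leftarrow\R(D)^+$ are weak
equivalences.

$(ii)$ For a subsemigroup $S\subseteq D(y,y)$, the morphism
$e_y:e_y\to1$ is a natural transformation from the composite
$S^+\to D\to\widehat D$ to the composite
$S^+\to\R(D)^+\to\widehat D$ induced by $j_y$.

$(iii)$ If $D$ is finite, or aperiodic, then so is $\R(D)$.
\end{proposition}

\begin{proof}
By \eqref{homs}, the restriction of $\widehat D(-,1)$ to $D$ is the
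contractible presheaf $Z$, while the other objects of $\widehat D$
give representable presheaves on $D$. Every object of $\widehat D$ is
a retract of $1$, so it gives a retract of the representable presheaf
on $\R(D)^+$. Hence $(i)$ follows from Lemma~\ref{contr}. Part $(ii)$
amounts to the equalities $j_y(s)e_y=e_yj_y(s)$ and $1e_y=e_ye_y$.
For $(iii)$, note that
$(\zeta,y)^{n+1}=(\zeta\cdot\rho_y(\zeta)^n,y)$.
\end{proof}

The semigroup $\R(D)$, the category $\widehat D$, and all the maps
and transformations above are natural with respect to functors that
are the identity on objects and preserve the base.

\section{Theorem B for cospans of $M$-sets}\label{secloops}

In this section $M$ is a finite monoid. Choose an idempotent
$e\in M$ for which the cardinality of $eM$ is minimal, and put
$E=eM$. The monoid $eMe$ of endomorphisms of the $M$-set $E$ is a
group. Indeed, any $g\in eMe$ has an idempotent power $f$. By
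minimality $fM=eM$, so $fe=e$. Since also $fe=f$, we get $f=e$.

Let $\T$ be the category of those finite $M$-sets $X$ such that
\begin{enumerate}
\item[(T1)] for every homomorphism of monoids $M\to N$, the $N$-set
$X\otimes_MN$ is contractible;
\item[(T2)] there exists an $M$-map $X\to E$.
\end{enumerate}
Its morphisms are all the $M$-maps. Both $M$ and $E$ belong to $\T$,
by Lemma~\ref{contr}$(i)$, and we replace $\T$ by a small equivalent
full subcategory containing them. The monoid $M$ is identified with
the full subcategory of $\T$ on the $M$-set $M$.

\begin{lemma}\label{trees}
$(i)$ The inclusion $M\to\T$ is a weak equivalence.

$(ii)$ Every object $X$ of $\T$ receives a map from $E$, and every
map $E\to X$ has a retraction.

$(iii)$ For any maps $X\leftarrow E\to Y$ in $\T$, the pushout of
$M$-sets $X\sqcup_EY$ belongs to $\T$.
\end{lemma}

\begin{proof}
The restriction of $\T(-,X)$ to $M$ is $X$, which is contractible by
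(T1). This proves $(i)$. In particular $X$ has an element $x$, which
gives the map $E\to X$, $m\mapsto xm$. The composite of any map
$E\to X$ with a map as in (T2) is an automorphism of $E$, and $(ii)$
follows.

In $(iii)$, retractions of the two given maps define a map
$X\sqcup_EY\to E$. The functor $-\otimes_MN$ preserves pushouts and
split monomorphisms, so (T1) holds for $X\sqcup_EY$ by
Lemma~\ref{contr}$(ii)$.
\end{proof}

For an object $X$ of $\T$, let $\Lambda_X$ be the category of cospans
$$
X\overset{u_0}{\longrightarrow}Y\overset{u_1}{\longleftarrow}E
$$
in $\T$. Its morphisms are the maps $Y\to Y'$ that commute with both
legs. Precomposition makes this a functor $\Lambda:\T^{\op}\to\Cat$.
On $\Lambda_E$, the two legs are natural transformations from the
constant functor at $E$ to the functor $\Lambda_E\to\T$ that picks
out $Y$. Following the first homotopy and then the reverse of the
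second, we obtain a map
$$
\lambda:|\Lambda_E|\longrightarrow\Omega(|\T|,E).
$$
Descriptions of path spaces by short zigzags go back to Dwyer and
Kan~\cite{DK}. In the present case no calculus of fractions is
needed, because the pushouts of Lemma~\ref{trees}$(iii)$ are enough
to apply Fact~\ref{thB}.

\begin{theorem}\label{loops}
The map $\lambda$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
For $u:E\to X$, the functor $u^*:\Lambda_X\to\Lambda_E$ has a left
adjoint, which pushes the first leg of a cospan out along $u$. So
$u^*$ is a weak equivalence. For an arbitrary $v:X\to X'$ in $\T$,
choose a map $u:E\to X$. Then $u^*$ and $(vu)^*=u^*v^*$ are weak
equivalences, and hence so is $v^*$. By Fact~\ref{thB}, the canonical
map from $|\Lambda_E|$ to the homotopy fibre of
$|\int_\T\Lambda|\to|\T|$ over $E$ is a weak homotopy equivalence.

The category $\int_\T\Lambda$ consists of all cospans
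$X\to Y\leftarrow E$, with both $X$ and $Y$ variable. It is
contracted by the natural transformations
$$
(X\overset{u_0}{\to}Y\overset{u_1}{\leftarrow}E)
\xrightarrow{\ (u_0,1)\ }
(Y\overset{1}{\to}Y\overset{u_1}{\leftarrow}E)
\xleftarrow{\ (u_1,u_1)\ }
(E\overset{1}{\to}E\overset{1}{\leftarrow}E).
$$
This contraction identifies the homotopy fibre with
$\Omega(|\T|,E)$. Its projection to $\T$ is the zigzag formed by
$u_0$ and $u_1$, so the resulting equivalence
$|\Lambda_E|\to\Omega(|\T|,E)$ is $\lambda$.
\end{proof}

Below, $\{0,1\}$ denotes the discrete category with two objects, so
that $|\{0,1\}\star P|$ is the unreduced suspension of $|P|$.

\begin{corollary}\label{sphere}
For every map $\alpha:S^k\to|M|$, with $k\geq1$, there are a finite
poset $P$ with $|P|\cong S^{k-1}$ and a functor
$G:\{0,1\}\star P\to\T$ with $G0=G1=E$, such that $|G|$ is freely
homotopic to the composite of $\alpha$ with $|M|\to|\T|$.
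\end{corollary}

\begin{proof}
Since $|\T|$ is connected, this composite is freely homotopic to a
map based at $E$. By Theorem~\ref{loops} and Fact~\ref{approx}, the
adjoint $S^{k-1}\to\Omega(|\T|,E)$ is homotopic to $\lambda\circ|u|$
for a functor $u:P\to\Lambda_E$, with $P$ as stated. Such a functor
is the same thing as a functor $G$ with $G0=G1=E$, and $|G|$ is
homotopic to the adjoint of $\lambda\circ|u|$.
\end{proof}

\section{The Cell Attachment Theorem for semigroups}

The existence of a finite semigroup with the homotopy type in part
$(i)$ of the next theorem is a case of Ben-Bassat's mapping cone
theorem~\cite{BB}. For our purposes, the essential points are the
functoriality and part $(ii)$.

\begin{theorem}[Cell Attachment Theorem]\label{cell}
Let $S$ be a finite semigroup and $\alpha:S^k\to BS$ a map, with
$k\geq1$. There are a functor $\Phi$, from semigroups under $S$ to
semigroups, and a natural injective homomorphism $T\to\Phi T$, with
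the following properties.

$(i)$ There is a homotopy equivalence
$BS\cup_\alpha e^{k+1}\to B\Phi S$ under $BS$.

$(ii)$ For every homomorphism $S\to T$, the square
\begin{equation}\label{po}
\begin{array}{c}
\xymatrix@R=16pt{BS\ar[r]\ar[d]&B\Phi S\ar[d]\\ BT\ar[r]&B\Phi T}
\end{array}
\end{equation}
is a homotopy pushout.

$(iii)$ If $T$ is finite, locally finite, or aperiodic, then so is
$\Phi T$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{secloops} for $M=S^+$. Choose $P$
and $G$ as in Corollary~\ref{sphere}, and write
$u_0^p,u_1^p:E\to Gp$ for the images of the arrows $0\to p$ and
$1\to p$. Let $Q=\{z\}\star P$ be $P$ with a new least element, and
define a functor $F$ from $Q$ to finite $M$-sets by
$$
F|_P=G|_P,\qquad Fz=E\sqcup E,\qquad F(z\to p)=(u_0^p,u_1^p).
$$
By Lemma~\ref{trees}, we can choose for each $p\in P$ a retraction
$\theta_p:Fp\to E\subseteq M$ of $u_0^p$. No compatibility between
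these retractions is required. We also fix an element $p_0\in P$. All
choices have now been made.

For a semigroup $T$ under $S$, put $F_T=F\otimes_MT^+$. Let $K_T$ be
the collage of $F_T$, and let $D_T$ be its closure with respect to
$I=P$ and the maps $\theta_p\otimes1:F_Tp\to T^+$. The category $D_S$
has a base with idempotent $e:o\to o$, given by $a_o=b_o=e$ and
$$
\begin{array}{ll}
a_p=u_0^p(e),&b_p=e\,r_p\,1_p\qquad(p\in P),\\[2pt]
a_z=e\ \text{in the first copy of }E,\qquad&b_z=e\,r_{p_0}\,(z\to p_0).
\end{array}
$$
Its image under $D_S\to D_T$ is a base for $D_T$. We define
$$
\Phi T=\R(D_T),
$$
and we let $T\to\Phi T$ be the restriction of $j_o$ to
$T\subseteq T^+=D_T(o,o)$. All of this is functorial in $T$.

If $T$ is finite, or aperiodic, then so is $K_T$, and hence so is
$\Phi T$ by Propositions~\ref{closure} and~\ref{merge}. The set
$\Phi T$ is built from $T$ by colimits and finite products, so $\Phi$
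preserves filtered colimits. A locally finite $T$ is the directed
union of its finite subsemigroups containing the image of $S$. Thus
$(iii)$ holds.

By (T1), the $T^+$-sets $F_Tp$, for $p\in P$, are contractible.
Propositions~\ref{closure} and~\ref{merge} therefore provide a
commutative diagram, natural in $T$,
\begin{equation}\label{compare}
\begin{array}{c}
\xymatrix@R=16pt{T^+\ar[r]^-{0}\ar[d]&T^+\times[1]\ar[d]&T^+\ar[l]_-{1}\ar[d]\\
K_T\ar[r]&\widehat{D_T}&(\Phi T)^+,\ar[l]}
\end{array}
\end{equation}
whose horizontal functors are weak equivalences. So it suffices to
prove $(i)$ and $(ii)$ with $|T^+|\to|K_T|$ in place of
$BT\to B\Phi T$.

Let $K'_T\subseteq K_T$ be the full subcategory obtained by deleting
$z$. The inclusion $T^+\to K'_T$ is a weak equivalence, by
Lemma~\ref{contr}$(iii)$ and the contractibility of the $F_Tp$. Let
$L_T$ be the category of elements of the $T^+$-set $F_Tz$. It has two
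components, and both are contractible. Hence the functors
$L_S\to L_T\to\{0,1\}$ are weak equivalences. There is a functor
$L_T\star Q\to K_T$ which is the projection to $T^+$ on $L_T$, is the
identity on $Q$, and sends the arrow $x\to q$ to the image of
$x\in F_Tz$ in $F_Tq$. It gives a commutative square
\begin{equation}\label{link}
\begin{array}{c}
\xymatrix@R=16pt{L_T\star P\ar[r]\ar[d]&L_T\star Q\ar[d]\\ K'_T\ar[r]&K_T.}
\end{array}
\end{equation}
A string of arrows of $K_T$ passing through $z$ has the form
$$
o\to\cdots\to o\to z=\cdots=z\to p_1\to\cdots\to p_n,
$$
where the first and last parts may be empty, and it lifts uniquely to
$L_T\star Q$. So \eqref{link} becomes a pushout on nerves. Its
horizontal maps are injective, so it is a homotopy pushout.

The top rows of the squares \eqref{link} for $S$ and for $T$ are
related by weak equivalences. By the pasting law for homotopy
pushouts, their bottom rows form a homotopy pushout square. This
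proves $(ii)$.

Finally, $|L_S\star Q|$ is contractible, since $|Q|$ is. Thus $|K_S|$
is the mapping cone of $|L_S\star P|\to|K'_S|$. To identify this map,
let $H:K'_S\to\T$ be the functor that extends $M\to\T$ and $G|_P$ and
sends $x:o\to p$ to the map $M\to Gp$, $m\mapsto xm$. It is a weak
equivalence under $M$, because $M\to K'_S$ and $M\to\T$ are weak
equivalences. There is a natural transformation from the composite
$L_S\star P\to K'_S\to\T$ to the composite
$$
L_S\star P\longrightarrow\{0,1\}\star P\overset{G}{\longrightarrow}\T.
$$
Its component at $p\in P$ is the identity. Its component at an
element $x$ of either copy of $E$ is the map $M\to E$, $m\mapsto xm$.
The first functor in the last display is a weak equivalence, and
$|G|$ represents $\alpha$. This proves $(i)$.
\end{proof}

\section{The wedge construction on semigroups}

The free product of two nonempty semigroups is infinite. We replace
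it by a functor which preserves finiteness and which, on simply
connected semigroups, gives the wedge sum together with some extra
2-spheres. Wedge sums of individual finite monoids already appear in
the work of Martinian and Steinberg~\cite{MS}. Here we need
functoriality for all homomorphisms, and a natural description of the
extra spheres.

Let $S_1$ and $S_2$ be semigroups. For $i=1,2$, let $C_i$ be the
category with objects $o$, $v_i$ and $t$, and with
$$
C_i(o,v_i)=C_i(v_i,v_i)=C_i(v_i,t)=C_i(o,t)=S_i^+.
$$
Its only other morphisms are the identities of $o$ and $t$, and
composition is multiplication in $S_i^+$. Let $K_i$ be the quotient
of $C_i$ in which all the arrows $o\to t$ are identified. Let $K$ be
the union of $K_1$ and $K_2$ along their common subcategory
$\{o\to t\}$.

The category $K$ is a collage over the trivial monoid $K(o,o)$, and
$K(o,t)$ is a single point. Let $D$ be its closure with respect to
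$I=\{t\}$ and the unique map $\theta_t$. We give $D$ the following
base, with $e=a_o=b_o=1_o$. The morphism $a_t$ is the unique arrow
$o\to t$, and $b_t=r_t$. The morphism $a_{v_i}$ is the arrow
$1:o\to v_i$, and $b_{v_i}$ is the arrow $1:v_i\to t$ followed by
$r_t$. We put
$$
V(S_1,S_2)=\R(D).
$$
This is a functor of $(S_1,S_2)$, and the $j_{v_i}$ restrict to
natural injective homomorphisms $S_i\to V(S_1,S_2)$. As in the proof
of Theorem~\ref{cell}, if both $S_i$ are finite, locally finite, or
aperiodic, then so is $V(S_1,S_2)$.

\begin{proposition}\label{wedge}
Suppose that $BS_1$ and $BS_2$ are simply connected, and write
$V=V(S_1,S_2)$. Then $BV$ is simply connected, the map
$BS_1\vee BS_2\to BV$ is an isomorphism on $H_n$ for $n\neq2$, and
there is a natural exact sequence
$$
0\to H_2(BS_1\vee BS_2)\to H_2(BV)\to\ZZ[S_1\sqcup S_2]\to0,
$$
whose last term is the free abelian group on the set $S_1\sqcup S_2$.
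\end{proposition}

\begin{proof}
By Propositions~\ref{closure} and~\ref{merge}, we may replace $BV$ by
$|K|$, and the maps $BS_i\to BV$ by those induced by the inclusions
of $S_i^+=K(v_i,v_i)$ in $K$.

The full subcategory of $C_i$ on $v_i$ is reflective in the one on
$\{o,v_i\}$, and the latter is coreflective in $C_i$. The reflection
and the coreflection are the arrows $1:o\to v_i$ and $1:v_i\to t$.
Hence $BS_i\to|C_i|$ is a homotopy equivalence. The full subcategory
of $C_i$ on $\{o,t\}$ has as classifying space a graph $\Gamma_i$,
with two vertices and with one edge for each element of $S_i^+$. The
cycles $s-1$, for $s\in S_i$, give a natural isomorphism
$H_1(\Gamma_i)\cong\ZZ[S_i]$.

The nerves of $C_i$ and $K_i$ have the same simplices containing the
vertex $v_i$. So $|K_i|$ is obtained from $|C_i|$ by collapsing
$\Gamma_i$ to a single edge, and it is a homotopy cofibre of
$\Gamma_i\to|C_i|$. It is therefore simply connected. Since
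$H_1(BS_i)=0$, the long exact sequence gives
$H_n(BS_i)\cong H_n(|K_i|)$ for $n\neq2$, and an exact sequence
$$
0\to H_2(BS_i)\to H_2(|K_i|)\to\ZZ[S_i]\to0.
$$
No string of arrows of $K$ contains both $v_1$ and $v_2$. Hence $|K|$
is the union of $|K_1|$ and $|K_2|$ along an edge, and the result
follows.
\end{proof}

\section{The Rectification Theorem for diagrams}

From now on, $(\A,\X)$ denotes any one of the following three pairs,
each consisting of a full subcategory of semigroups and a full
subcategory of $\Sp$.
\begin{enumerate}
\item[$(a)$] $\A$ consists of the finite semigroups $S$ such that
$BS$ is simply connected and homotopy finite, and $\X=\Sfin$.
\item[$(b)$] $\A$ consists of the aperiodic semigroups in $(a)$, and
$\X=\Sfin$.
\item[$(c)$] $\A$ consists of all locally finite aperiodic
semigroups, and $\X=\Ssc$.
\end{enumerate}

Let $P$ be a finite poset. A functor $T:P\to\A$ gives an object $BT$
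of the $\infty$-category $\Fun(P,\Sp)$. Weak equivalences of diagrams
are defined objectwise. For $p\in P$ and a pointed space $Y$, we
write $Y_{(p)}$ for the diagram with value $Y$ at the elements
$q\geq p$ and with value a point elsewhere. The functor
$Y\mapsto Y_{(p)}$ is left adjoint to evaluation at $p$.

The $\infty$-category $\Fun(P,\Sp)$ is presented by the injective
model structure on strict $P$-diagrams of pointed simplicial sets,
whose cofibrations are the monomorphisms; see
\cite[Proposition 4.2.4.4]{HTT}. When we use this presentation, $BT$
stands for the diagram of nerves.

\begin{proposition}\label{realize}
Let $T:P\to\A$ and $X:P\to\X$ be diagrams, and let $\varphi:BT\to X$
be a map in $\Fun(P,\Sp)$. There is an objectwise injective morphism
$T\to U$ of diagrams in $\A$ such that $\varphi$ extends to an
equivalence $BU\to X$.
\end{proposition}

\begin{proof}
We represent $X$ by a fibrant diagram and $\varphi$ by a strict map.
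Relative homotopy and homology groups are those of the maps
$\varphi_p$.

We first attach a single cell. Let $p\in P$ and
$\beta\in\pi_n(X_p,BT_p)$, with $n\geq2$. Represent $\beta$ by a
pointed map $\alpha:S^{n-1}\to BT_p$ and a nullhomotopy of
$\varphi_p\alpha$. Since $T_p$ is locally finite, $\alpha$ factors
through $BS$ for a finite subsemigroup $S\subseteq T_p$. Let $\Phi$
be given by Theorem~\ref{cell} for $S$ and $\alpha$. The $T_q$ with
$q\geq p$ form a diagram of semigroups under $S$, so we can put
$$
T'_q=\Phi T_q\quad\text{if }q\geq p,\qquad T'_q=T_q\quad\text{otherwise}.
$$
By naturality, this defines a diagram $T'$ and an injective morphism
$T\to T'$. Part $(i)$ of the theorem supplies a nullhomotopy of
$\alpha$ in $B\Phi S$, and hence in $BT'_p$. By adjunction, this
determines a map under $BT$
$$
\mathrm{cofibre}\big(S^{n-1}_{(p)}\to BT\big)\longrightarrow BT'.
$$
It is an equivalence at each $q\geq p$ by parts $(i)$ and $(ii)$, and
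trivially at all other $q$. With part $(iii)$, this shows that $T'$
takes values in $\A$. The nullhomotopy of $\varphi_p\alpha$ extends
$\varphi$ over the cofibre, and so over $BT'$. As $BT\to BT'$ is a
monomorphism and $X$ is fibrant, this extension is represented by a
strict one. At $p$, the effect is to attach one $n$-cell, which is
mapped to $X_p$ according to $\beta$.

Next, we make $\varphi_p$ an equivalence. Let $n$ be the least degree
with $H_n(X_p,BT_p)\neq0$. Both spaces are simply connected, so
$n\geq2$, and this group is $\pi_n(X_p,BT_p)$ by the Hurewicz
theorem. Choose a set of generators for it, and attach a cell for
each of them in turn. We take this set to be finite in cases $(a)$
and $(b)$, and to be a basis if the group is free. In case $(c)$ we
well-order the generators and take unions at limit stages. Such
unions remain in $\A$, and they are preserved by the nerve. For the
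resulting diagram $T''$, the homology $H_*(BT''_p,BT_p)$ is
concentrated in degree $n$, where it is free on the chosen
generators. By the exact sequence of the triple, $H_m(X_p,BT''_p)$
vanishes for $m\leq n$, and it equals $H_m(X_p,BT_p)$ for $m>n+1$. In
degree $n+1$ it is the direct sum of $H_{n+1}(X_p,BT_p)$ and the free
abelian group of relations among the generators.

We repeat this procedure. In cases $(a)$ and $(b)$, the original
relative homology is finitely generated and vanishes above some
degree. Once that degree has been dealt with, at most one nonzero
group remains. It is free of finite rank, and the next step removes
it. So only finitely many cells are attached. In case $(c)$, we
continue through all degrees and take the union. In all cases
$\varphi_p$ becomes a homology isomorphism of simply connected
spaces, and thus an equivalence.

This process changes $T_q$ only for $q\geq p$. To obtain $U$, we
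apply it to the elements of $P$ one after another, following a linear
order that extends the order of $P$.
\end{proof}

Let us say that $P$ \emph{has bounded joins} if any two elements
$q,q'$ with a common upper bound have a least upper bound $q\vee q'$.
For such a $P$ and a diagram $T:P\to\A$, we define
$$
\widetilde T_p=\coprod_{q\leq p}T_q^+,\qquad
(s,q)(s',q')=(\bar s\,\bar s',\,q\vee q'),
$$
where the bars denote images in $T^+_{q\vee q'}$. This is Clifford's
construction of a strong semilattice of semigroups~\cite{Clifford}.
The inclusions make $\widetilde T$ a diagram of semigroups, and the
transition maps of $T$ define a morphism $\widetilde T\to T^+$.

\begin{lemma}\label{free}
The morphisms $T\to T^+\leftarrow\widetilde T$ are weak equivalences
of diagrams in $\A$. The underlying diagram of sets of $\widetilde T$
is a coproduct of representable functors $P(q,-)$.
\end{lemma}

\begin{proof}
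The idempotent $\varepsilon=(1,p)$ satisfies
$\varepsilon\,(\widetilde T_p)^+=T_p^+\times\{p\}$. So the two
morphisms are weak equivalences, by Lemma~\ref{contr}$(iv)$ and
\eqref{unit}. Finiteness and aperiodicity clearly pass from $T$ to
$\widetilde T$. So does local finiteness: in each of the finitely
many $T_q^+$, the subsemigroup generated by a finite subset of
$\widetilde T_p$ consists of products of images of elements of that
subset. Finally, each pair $(s,q)$ with $s\in T_q^+$ generates one
copy of $P(q,-)$.
\end{proof}

\begin{theorem}[Rectification Theorem]\label{rect}
Let $P$ be a finite poset.

$(i)$ Every diagram $X:P\to\X$ is equivalent to $BT$ for some functor
$T:P\to\A$.

$(ii)$ Suppose that $P$ has bounded joins, and let $T_1,T_2:P\to\A$
be functors. Every map $\gamma:BT_1\to BT_2$ in $\Fun(P,\Sp)$ is
homotopic to the map induced by a zigzag of diagrams in $\A$
$$
T_1\longrightarrow T_1^+\longleftarrow\widetilde T_1
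\overset{f_1}{\longrightarrow}U\overset{f_2}{\longleftarrow}
\widetilde T_2\longrightarrow T_2^+\longleftarrow T_2,
$$
in which every morphism other than $f_1$ is a weak equivalence. If
$\gamma$ is an equivalence, then $f_1$ is a weak equivalence too.
\end{theorem}

\begin{proof}
For $(i)$, apply Proposition~\ref{realize} to the constant diagram at
the one-element semigroup and the constant map to $X$.

For $(ii)$, use Lemma~\ref{free} to regard $\gamma$ as a map
$B\widetilde T_1\to B\widetilde T_2$, and form the diagram
$V=V(\widetilde T_1,\widetilde T_2)$. Write the diagram of sets
$\widetilde T_1\sqcup\widetilde T_2$ as $\coprod_{j\in J}P(q_j,-)$.
The $j$th generator is a basis element in the last term of the exact
sequence of Proposition~\ref{wedge} at $q_j$. Lift it to an element
of $H_2(BV_{q_j})=\pi_2(BV_{q_j})$. By adjunction, these lifts define
a map of diagrams
\begin{equation}\label{split}
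B\widetilde T_1\vee B\widetilde T_2\vee\bigvee_{j\in J}S^2_{(q_j)}
\longrightarrow BV.
\end{equation}
Since the exact sequence is natural, at each $p$ the spheres with
$q_j\leq p$ map to a basis of its last term. Thus \eqref{split} is
objectwise a homology isomorphism of simply connected spaces, and it
is an equivalence. In cases $(a)$ and $(b)$ the set $J$ is finite, so
$V$ takes values in $\A$ in all three cases.

By \eqref{split}, there is a map $\varphi:BV\to B\widetilde T_2$
which is $\gamma$ on the first summand, the identity on the second,
and constant on the spheres. Proposition~\ref{realize} gives a
morphism $V\to U$ and an equivalence $\psi:BU\to B\widetilde T_2$
extending $\varphi$. Let $f_i$ be the composite
$\widetilde T_i\to V\to U$. Then $\psi\circ Bf_1\simeq\gamma$ and
$\psi\circ Bf_2\simeq1$, which proves all the assertions.
\end{proof}

When $P$ is a point, every set is a coproduct of representables. The
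passage to $\widetilde T_i$ is then unnecessary, and the same proof
gives the following.

\begin{corollary}\label{fraction}
Let $S_1$ and $S_2$ be finite semigroups with simply connected,
homotopy finite classifying spaces. Every pointed map $BS_1\to BS_2$
is homotopic to $(Bf_2)^{-1}\circ Bf_1$, for embeddings $f_i:S_i\to U$
in a finite semigroup such that $f_2$ is a weak equivalence. In
particular, $BS_1\simeq BS_2$ if and only if $S_1$ and $S_2$ embed by
weak equivalences in a common finite semigroup.
\end{corollary}

\section{Inverting the weak equivalences}

Let $\mathcal C$ be a category or an $\infty$-category, and let $W$
be a subcategory containing the equivalences. We write
$\mathcal C[W^{-1}]$ for the $\infty$-categorical localization, and
$w\mathcal C^{[n]}$ for the category of functors $[n]\to\mathcal C$
and transformations with components in $W$. The simplicial space
$[n]\mapsto|w\mathcal C^{[n]}|$ is Rezk's classification
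diagram~\cite{Rezk}. For large categories, such as $\A$ in case
$(c)$, it is formed in a larger universe.

\begin{fact}[Mazel-Gee \cite{MG}]\label{rezk}
The complete Segal space associated with the classification diagram
of $(\mathcal C,W)$ is naturally equivalent to that of the
$\infty$-category $\mathcal C[W^{-1}]$. In particular, a functor of
such pairs that induces a levelwise equivalence of classification
diagrams induces an equivalence of localizations.
\end{fact}

\begin{theorem}[Comparison Theorem]\label{main}
In each of the following cases, the classifying space functor induces
an equivalence of $\infty$-categories $\M[W^{-1}]\simeq\X$.
\begin{enumerate}
\item[$(a)$] $\M$ is the category of finite monoids with simply
connected, homotopy finite classifying space, and $\X=\Sfin$.
\item[$(b)$] $\M$ is the category of finite aperiodic monoids $M$
with $H_n(|M|;\ZZ)=0$ for all large $n$, and $\X=\Sfin$.
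\item[$(c)$] $\M$ is the category of locally finite aperiodic
monoids, and $\X=\Ssc$.
\end{enumerate}
The same statements hold for semigroups.
\end{theorem}

\begin{proof}
A finite monoid has finitely generated homology in each degree, and a
simply connected space with finitely generated total homology is
homotopy finite. So, in each case, $\M$ consists of the monoids whose
underlying semigroup lies in the corresponding category $\A$. By
\eqref{unit}, the forgetful functor and $S\mapsto S^+$ induce inverse
equivalences between $\M[W^{-1}]$ and $\A[W^{-1}]$, compatible with
classifying spaces. It is therefore enough to treat $\A$. By
Fact~\ref{rezk}, we must show that for each $n\geq0$ the map induced
by $B$,
$$
b_n:Y=|w\A^{[n]}|\longrightarrow Y'=\Fun([n],\X)^{\simeq},
$$
is an equivalence. Here the superscript $\simeq$ denotes the maximal
$\infty$-groupoid.

Let $P$ be the face poset of a finite simplicial complex. Then
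$P\times[n]$ has bounded joins. A functor $u:P\to w\A^{[n]}$ is a
diagram $P\times[n]\to\A$ which sends the arrows in the direction of
$P$ to weak equivalences. Similarly, a homotopy class of maps
$|P|\to Y'$ is an equivalence class of diagrams $P\times[n]\to\X$
which send those arrows to equivalences. Under this correspondence,
$b_n\circ|u|$ is $Bu$. The condition on the arrows in the direction
of $P$ is invariant under weak equivalence of diagrams. Hence
Theorem~\ref{rect} has the following three consequences.
\begin{enumerate}
\item[(1)] Every map $|P|\to Y'$ is homotopic to $b_n\circ|u|$ for
some functor $u$.
\item[(2)] If $b_n\circ|u|$ and $b_n\circ|u'|$ are homotopic, then
$u$ and $u'$ are joined by a zigzag of natural transformations, so
that $|u|$ and $|u'|$ are homotopic.
\item[(3)] For objects $y$ and $y'$ of $w\A^{[n]}$, every path from
$b_ny$ to $b_ny'$ is homotopic, relative to its ends, to the image of
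a path from $y$ to $y'$.
\end{enumerate}
The first comes from part $(i)$ and the others from part $(ii)$, with
$P$ a point in (3).

By (1) and (3), $b_n$ is bijective on path components. Fix an object
$y$ and an integer $k\geq1$. Let $\xi\in\pi_k(Y,y)$ lie in the kernel
of $b_n$. By Fact~\ref{approx}, $\xi$ is freely homotopic to $|u|$,
for a functor $u$ on the face poset of a triangulated $k$-sphere.
Applying (2) to $u$ and the constant functor at $y$, we see that
$\xi$ is freely nullhomotopic, and so it is trivial.

Now let $\eta\in\pi_k(Y',b_ny)$. By (1), $\eta$ is freely homotopic
to the image of a class $\xi'\in\pi_k(Y,y')$, for some object $y'$.
Thus $\eta$ is obtained from $b_n\xi'$ by transport along a path from
$b_ny'$ to $b_ny$. By (3), this path lifts up to homotopy, and the
transport of $\xi'$ along the lift is a preimage of $\eta$. Hence
$b_n$ is an isomorphism on all homotopy groups.
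\end{proof}

The case $n=0$ of this argument describes fibrations in terms of
finite monoids. For a pointed simply connected finite complex $X$,
let $\M_X$ be the category of finite monoids $M$ with $|M|\simeq X$
and of weak equivalences between them. Let $\mathrm{Aut}_*(X)$ be the
topological monoid of pointed self-equivalences of $X$.

\begin{corollary}\label{moduli}
There is a homotopy equivalence $|\M_X|\simeq B\mathrm{Aut}_*(X)$.
Moreover, if $P$ is a finite poset, then every fibration over $|P|$
with fibre $X$ that admits a section is equivalent over $|P|$ to the
projection $|\int_PM|\to|P|$, for some functor $M:P\to\M_X$.
\end{corollary}

\begin{proof}
The component of $X$ in $(\Sfin)^{\simeq}$ is $B\mathrm{Aut}_*(X)$.
By \eqref{unit}, its preimage under the equivalence $b_0$ is homotopy
equivalent to $|\M_X|$. The fibres of a fibration with a section form
a diagram $P\to\Sfin$ which inverts all arrows, and the total space
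is the unpointed homotopy colimit of this diagram. Rectify the
diagram to $T$ by Theorem~\ref{rect}$(i)$, put $M=T^+$, and apply
Fact~\ref{hct}.
\end{proof}

We end by showing that homotopy finiteness cannot be omitted from
Theorem~\ref{main}$(a)$.

\begin{proposition}\label{sharp}
There is a monoid $M$ of order six such that $|M|$ is simply
connected and has a pointed self-map whose homotopy class is induced
by no zigzag of finite monoids.
\end{proposition}

\begin{proof}
Sweeney \cite[Corollary 1.3]{Sweeney} associates with each finite
monoid $N$ a monoid with three times as many elements, whose
classifying space is homotopy equivalent to $\Sigma|N|$. For
$N=\ZZ/2$, this gives $M$ of order six with
$|M|\simeq Y=\Sigma\RP^\infty$. The space $Y$ is simply connected and
its reduced homology groups are finite, so its homotopy groups are
finite. By the Milnor exact sequence, the group of pointed homotopy
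classes $[Y,Y]$ is the inverse limit of the finite groups
$[\Sigma\RP^n,Y]$. The $m$th multiple of the identity acts as
multiplication by $m$ on
$\widetilde K^1(Y)\cong\widetilde K^0(\RP^\infty)$, which is the group
of $2$-adic integers~\cite{Atiyah}. Hence $[Y,Y]$ is an infinite
profinite group, and so it is uncountable. Up to isomorphism, there
are only countably many zigzags of finite monoids from $M$ to $M$.
\end{proof}

\end{document}
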